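# Response Function of the Laughlin State on a Sphere: Dispersion and Lifetime of the Kohn Mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern-Simons random phase approximation (RPA) describes the response of a quantized Hall state on a sphere by undamped poles, but it has no small parameter and omits all decay processes. We determine the long-wavelength density and current response of the $\nu=1/3$ Laughlin state with contact interactions. The error bounds are uniform in the number of electrons and hold at small but nonzero Landau level mixing $g$. All but a fraction $O(q^2)$ of the spectral weight lies in one line, whose dispersion is quadratic and whose width is exponentially small in $1/g$. At angular momentum $l=1$ the line is exactly sharp for every $g$. This gives a spherical form of Kohn's theorem, which the modified RPA violates.

## I. Introduction

Simon and Halperin [1] calculated the electromagnetic response of the principal quantized Hall states on a sphere, using the fermion Chern-Simons RPA with a Fermi liquid correction. At long wavelengths most of the weight lies in one pole, the Kohn mode. Two questions about it were left open. First, they knew of no spherical counterpart of Kohn's theorem [2] that would fix its frequency. Second, their companion paper with He [3] pointed out that high-lying RPA poles should be broadened by decay into several lower excitations. The diagonalizations of Ref. [3] were confined to the lowest Landau level and could not see the Kohn mode.

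The standard microscopic treatment of this mode at fractional filling is the single mode approximation [4], which gives a mean frequency but no line shape. Rigorous results are recent and concern the bottom of the spectrum. The gap above the $\nu=1/3$ Laughlin state was proved in Ref. [5], with further bounds in Refs. [6,7], and its stability under weak potentials was proved in Ref. [8]. A gap does not by itself protect the Kohn mode, because the many-body spectrum of the lowest level extends far beyond the cyclotron energy.

In this paper we answer both questions for the Laughlin state with the Trugman-Kivelson interaction [9]. We prove that the response is dominated by a single isolated line, give its residues, bound its dispersion from both sides, and show that its width is exponentially small. Exponentially slow relaxation of widely separated energy scales is known from prethermalization theory [10,11]. Those theorems give approximate conservation laws, but do not say that a response function has a sharp line. Our estimate of the width uses the conjugation method of Combes and Thomas [12], applied to an energy as by Arad, Kuwahara, and Landau [13].

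Section II defines the model and collects the estimates we need. Section III states the result and compares it with the modified RPA. In Sec. IV we show that, without level mixing, the Kohn mode is separated by a gap from the rest of the cyclotron band. Section V restores the mixing and completes the proof, and Sec. VI is a summary. Three technical calculations are placed in the Appendices.

## II. The Model

### A. Landau levels and the contact interaction

We place $N$ spin-polarized electrons of band mass $m_b$ on the unit sphere, with flux $2S=3(N-1)$ and $\hbar=e=1$. Level $n$ has angular momentum $S+n$ and lies $n(2S+n+1)/2m_b$ above the lowest level. The first spacing is
$$\omega_K=(S+1)/m_b .$$
A contact interaction requires a cutoff, so we keep the levels $n\le n_*$ for an arbitrary fixed $n_*\ge1$. Two-level models of this kind were studied in Ref. [14]. Throughout, $c$ and $C$ denote positive constants depending only on $n_*$.

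Let $T$ be the kinetic energy above its minimum, in units of $\omega_K$. It is at least the number of excited electrons. It equals $0$ if no electron is excited, equals $1$ if the only excited electron is in level $1$, and is at least $2$ otherwise.

Let $c_{n,k}(x)$ annihilate the orbital of level $n$ with angular momentum $S-k$ about the point $x$, with the standard phases. We write $c_k=c_{0,k}$ and $dx=(2S+1)d\Omega/4\pi$. The Hamiltonian is
$$H=\omega_K(T+gV),\qquad V=\sum_\pm\int dx\,B_\pm^\dagger(x)B_\pm(x),\tag{1}$$
$$B_+=\Big(\sum_n\alpha_nc_{n,0}\Big)\Big(\sum_n\beta_nc_{n,1}\Big),\qquad B_-=\Big(\sum_n\alpha_nc_{n,0}\Big)\Big(\sum_{n\ge1}\beta'_nc_{n,-1}\Big),$$
where
$$\alpha_n=\sqrt{\tfrac{2S+2n+1}{2S+1}},\quad \beta_n=\alpha_n\sqrt{\tfrac{(n+1)(2S+n)}{2S}},\quad \beta_n'=\alpha_n\sqrt{\tfrac{n(2S+n+1)}{2S}} .$$
These coefficients are the values and the two circular derivatives of the monopole harmonics at $x$. Thus $V$ is the squared gradient of the wavefunction at contact, which is the Trugman-Kivelson interaction. For every $g>0$ the unique ground state is the normalized Laughlin state $\Psi$, with zero energy.

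We regard $B=(B_+,B_-)$ as one operator with values indexed by $x$ and $\pm$, so that norms include the integral over $x$. We split
$$B=B_0+E,\qquad B_0=(c_0c_1,\,0),\qquad U=B_0^\dagger B_0 .$$
Every term of $E$ annihilates at least one excited electron. The operator $U$ commutes with $T$. By Schur's lemma it equals $\frac{2S+1}{4S-1}\sum_{i<j}P^{(1)}_{ij}$, where $P^{(1)}$ projects a lowest-level pair onto relative angular momentum one [15].

### B. Three estimates

We use the following result without proof.

**Gap theorem** [5]. *For all sufficiently large $N$, in the lowest level at flux $3(N-1)$,*
$$\sum_{i<j}P^{(1)}_{ij}\ \ge\ \tfrac1{25}\,\big(1-|\Psi\rangle\langle\Psi|\big).\tag{2}$$

Define $n(x)=\sum_{k=0}^2c_k^\dagger c_k$ and the unit vector $\eta_x=\nu^{-1/2}c_0(x)\Psi$, where $\nu=N/(2S+1)$. The state $\eta_x$ has three quasiholes at $x$.

**Lemma 1.** *For large $N$, and $N-1$ electrons in the lowest level, $U\eta_x=n(x)\eta_x=0$ and*
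$$U+n(x)\ge c\,\big(1-|\eta_x\rangle\langle\eta_x|\big).$$

The persistence of the gap under flux pinning also appears in Ref. [8]. Appendix A derives the form needed here directly from Eq. (2).

For any operator $O$ we write $O^\kappa=e^{\kappa U}Oe^{-\kappa U}$. Appendix B proves the following.

**Lemma 2.** *There is a constant $\kappa_0>0$ such that, for $|\kappa|\le\kappa_0$ and all $\phi$,*
$$\|B_0^\kappa\phi\|\le C\|U^{1/2}\phi\|,\quad \|E^\kappa\phi\|\le C\|T^{1/2}\phi\|,\quad \|(E^\kappa-E)\phi\|\le C|\kappa|\,\|T^{1/2}\phi\|.$$

## III. The Response Function

### A. Definition and main result

As in Ref. [1], let $\Gamma_0$ and $\Gamma_1$ be the components of the density and the transverse current with angular momentum $l\ge1$. We project them onto the retained levels and take $m=0$, so that $\Gamma_0=\sum_jY_{l0}(\Omega_j)$. With $\bar n=N/4\pi$, the response matrix is
$$K_{\mu\nu}(l,z)=\frac{\bar n}{m_b}\delta_{\mu1}\delta_{\nu1}+\int\Big[\frac{M_{\mu\nu}(d\omega)}{z-\omega}-\frac{M_{\nu\mu}(d\omega)}{z+\omega}\Big].$$
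Here $M_{\mu\nu}(J)=\langle\Gamma_\mu\Psi|1_J|\Gamma_\nu\Psi\rangle$, and $1_J$ projects onto the energies in the set $J$. We define
$$\xi_l=\frac{(l-1)(l+2)}{2S},\qquad f_l=\frac{l(l+1)}{2S+2},\qquad \theta_l=\frac{(2S)!\,(2S+3)!}{(2S+1-l)!\,(2S+l+2)!},$$
$$b_0=\sqrt{\bar nf_l\theta_l},\qquad b_1=\frac{\omega_K(1-f_l)}{\sqrt{l(l+1)}}\,b_0 .$$
For a large sphere at fixed wavevector $q=l/\sqrt S$, in units of the inverse magnetic length, $\xi_l\to q^2/2$.

**Theorem.** *There are positive constants $N_0,g_0,\xi_0,\Delta,a,C$, depending only on $n_*$, with the following property. Let $N\ge N_0$, $0<g\le g_0$ and $\xi_l\le\xi_0$, and let $I=\{\omega:|\omega/\omega_K-1|\le g\Delta/4\}$. Then there is a frequency $\omega_l\in I$ such that*
$$\tfrac14\Delta\,g\,\xi_l\ \le\ \omega_l/\omega_K-1\ \le\ Cg\,\xi_l,\tag{3}$$
$$|M_{\mu\nu}(I)-b_\mu b_\nu|\le C\xi_l\,b_\mu b_\nu,\qquad M_{\mu\mu}(\mathbb R\setminus I)\le C\xi_l\,b_\mu^2,\tag{4}$$
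$$\int_I(\omega-\omega_l)^2M_{\mu\mu}(d\omega)\le C\,(g\omega_K)^2\,\xi_l\,e^{-a/g}\,b_\mu^2 .\tag{5}$$
*At $l=1$, $M_{\mu\nu}=b_\mu b_\nu\,\delta(\omega-\omega_K)\,d\omega$ exactly, for all $N\ge2$ and all $g>0$.*

The window $I$ has a width of the order of the interaction energy, while its contents have an exponentially small spread. For nonreal $z$, Eqs. (4) and (5) give
$$K_{\mu\nu}=\frac{\bar n}{m_b}\delta_{\mu1}\delta_{\nu1}+b_\mu b_\nu\left[\frac{2\omega_l}{z^2-\omega_l^2}+O\Big(\frac{\xi_l}{|{\rm Im}\,z|}\Big)+O\Big(\frac{g\omega_K\sqrt{\xi_l}\,e^{-a/2g}}{|{\rm Im}\,z|^2}\Big)\right].$$
They also give
$$\Big|\frac1{b_\mu b_\nu}\int e^{-i\omega t}M_{\mu\nu}(d\omega)-e^{-i\omega_lt}\Big|\le C\xi_l+Cg\omega_K|t|\sqrt{\xi_l}\,e^{-a/2g}.$$
A long-wavelength density wave therefore oscillates coherently for an exponentially long time, however large the system.

### B. The states created by the density and current

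We first note that $\theta_l=\prod_{k=1}^{l-1}\big(1-\frac{2k+2}{2S+3+k}\big)$. For large $S$ and $\xi_l\le1$, it follows that
$$\xi_l/3\le1-\theta_l\le\xi_l .\tag{6}$$

The one-body density matrix of $\Psi$ is $\nu$ times the identity. Hence, if $o$ is a one-body operator from the lowest level to an excited level,
$$\Big\|\sum_jo_j\Psi\Big\|^2=\nu\,{\rm tr}\,o^\dagger o .\tag{7}$$
The $T=1$ part of $\Gamma_0\Psi$ thus has squared norm
$$\bar n\,(2S+3)\begin{pmatrix}S+1&l&S\\-S&0&S\end{pmatrix}^2=\bar nf_l\theta_l=b_0^2 .$$
We call this part $b_0\Phi$. The $f$-sum rule gives $\|T^{1/2}\Gamma_0\Psi\|^2\le\bar nf_l$, so the part with $T\ge2$ has squared norm at most $\bar nf_l(1-\theta_l)$. Both parts are annihilated by $U$, since $B_0$ commutes with the operators that excite an electron. The part with $T=0$ is estimated in Appendix C.

A lowest-level state is annihilated by one circular component of each kinetic momentum $\pi_j$. Together with $[\pi^2/2,Y_{l0}]=\frac12l(l+1)Y_{l0}-i\nabla Y_{l0}\cdot\pi$, this yields
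$$\Gamma_1\Psi=\frac{\omega_K(T-f_l)}{\sqrt{l(l+1)}}\,\Gamma_0\Psi .$$
The overall sign depends on the direction of the field, and we choose it as shown. Planar identities of this type were used in Ref. [16].

Collecting these facts, we have for small $\xi_l$ and $0\le\kappa\le\kappa_0$
$$\Gamma_\mu\Psi=b_\mu(\Phi+\zeta_\mu),\qquad U\Phi=0,\qquad \|e^{\kappa U}\zeta_\mu\|\le C\sqrt{\xi_l},\tag{8}$$
where $\zeta_\mu$ has no component with $T=1$.

### C. Kohn's theorem and the modified RPA

The harmonic $Y_{10}$ connects the lowest level only to itself and to level $1$. Its projection onto the lowest level is proportional to $L_z$, which annihilates $\Psi$ [3]. So at $l=1$ we have $\Gamma_0\Psi=b_0\Phi$. This state is a smooth function times $\Psi$, so it keeps the triple zeros of $\Psi$ and is annihilated by $V$. It is therefore an eigenstate of energy $\omega_K$, which proves the last statement of the theorem.

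We can test the approximation of Ref. [1] against this result. At $l=1$, the operator $\Gamma_1$ is a linear combination of $\Gamma_0$ and the conserved $L_z$. For any rotationally invariant interaction and any singlet ground state, this implies
$$K_{01}=\frac{S}{\sqrt2\,m_b}K_{00},\qquad K_{11}=\frac{\bar n}{m_b}+\frac{S^2}{2m_b^2}K_{00}.$$

Apply these identities to composite fermions of mass $m^*$ filling $p$ levels at monopole strength $\Delta S$. The only $l=1$ transition has frequency $(\Delta S+p)/m^*$ and exhausts the $f$-sum rule. Since $(\Delta S+p)^2-(\Delta S)^2=N$,
$$(K^0)^{-1}=\frac1{\bar n}\begin{pmatrix}\frac12(m^*\omega^2-N/m^*)&-\Delta S/\sqrt2\\-\Delta S/\sqrt2&m^*\end{pmatrix}.$$
The Chern-Simons term of Ref. [1] replaces $\Delta S$ by $S$. The Fermi liquid term replaces $m^*$ by $m_b$ in $m^*\omega^2$ and in the last entry. Without the direct interaction, the pole then lies at
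$$\omega^2=\frac{S^2}{m_b^2}+\frac{N}{m_bm^*},$$
whereas the exact value is $(S+1)^2/m_b^2$.

As $m_b\to0$ at fixed interaction, the modified RPA frequency is too low by $1/m_b+O(1)$. The direct interaction contributes only to the $O(1)$ term and cannot remove this curvature error.

## IV. The Cyclotron Band

Let $\mathcal K_1$ be the space with $T=1$. For $\phi\in\mathcal K_1$, the vectors $B_0\phi$ and $E\phi$ contain different numbers of excited electrons and are orthogonal. The compression of $V$ to $\mathcal K_1$ is therefore $U+D$, where $D$ is the compression of $E^\dagger E$.

### A. The interaction of the excited electron

The operator $D$ is a rotationally invariant interaction between a spin $S+1$ and a spin $S$. It is specified by its eigenvalues $d_r$ for total spin $2S+1-r$.

Let $e$ be the highest-weight pair state about $x$, and let $J_1,J_2$ be the lowering operators of the two spins. By Eq. (1), $D$ is the integral over $x$ of the rank-one operators formed from the two vectors
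$$\beta_1'\,e,\qquad \frac{\alpha_1}{\sqrt{2S(2S+2)}}(J_2-J_1)J_1e .$$
Hence $d_r=0$ for $r>2$. As $S\to\infty$, the $J_i/\sqrt{2S}$ become oscillator creation operators, and $r$ counts quanta of the relative oscillator. The first vector has weight $1$ at $r=0$, and the second has weights $1$ and $2$ at $r=1$ and $r=2$. The integral over $x$ multiplies each weight by $(2S+1)/(4S+3-2r)$, so
$$(d_0,d_1,d_2)\to(\tfrac12,\tfrac12,1).$$

The same calculation applies to $\tilde D=\int dx\,c_{1,-1}^\dagger c_{1,-1}\,n(x)$. Its eigenvalues also vanish for $r>2$, and the other three tend to $(\frac78,\frac12,\frac18)$. Inequalities between pair operators survive summation over pairs. For large $N$ we therefore have
$$c\tilde D\le D\le C\tilde D .\tag{9}$$

### B. Isolation of the density wave

For $\phi\in\mathcal K_1$ put $\phi(x)=\sqrt\tau\,c_{1,-1}(x)\phi$, with $\tau=(2S+3)/(2S+1)$. Then
$$\int dx\,\|\phi(x)\|^2=\|\phi\|^2,\qquad \langle\phi|U+\tau\tilde D|\phi\rangle=\int dx\,\langle\phi(x)|U+n(x)|\phi(x)\rangle .$$
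Lemma 1 and Eq. (9) give, for some constant $0<\Delta\le1$,
$$U+D\ge\Delta(1-\Theta),\qquad \langle\phi|\Theta|\phi\rangle=\int dx\,|\langle\eta_x|\phi(x)\rangle|^2 .$$

The operator $\Theta$ can be found exactly. It is $\tau$ times the integral of the projectors onto $\nu^{-1/2}c_{1,-1}^\dagger(x)c_0(x)\Psi$. By Eq. (7), the map $o\mapsto\nu^{-1/2}\sum_jo_j\Psi$ embeds the product of spins $S+1$ and $S$ isometrically in $\mathcal K_1$. This product contains each $l=1,\dots,2S+1$ once, and its $(l,0)$ vector is mapped to $\Phi$. By Schur's lemma, the eigenvalue of $\Theta$ on $\Phi$ is
$$\frac{2S+3}{2l+1}\,\big|\langle S+1,S+1;S,-S\,|\,l,1\rangle\big|^2=\theta_l .$$

From now on we work at fixed angular momentum $(l,0)$. There
$$U+D\ \ge\ \Delta\big(1-\theta_l|\Phi\rangle\langle\Phi|\big).\tag{10}$$
For an upper bound, we use $U\Phi=0$ and $n(x)\le3(1-|\eta_x\rangle\langle\eta_x|)$. These give
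$$\langle\Phi|V|\Phi\rangle=\|E\Phi\|^2\le C(1-\theta_l)\le C\xi_l .\tag{11}$$

By Eqs. (6), (10) and (11), the lowest eigenvalue $\epsilon_l$ of $U+D$ obeys
$$\Delta\xi_l/3\le\epsilon_l\le C\xi_l,\tag{12}$$
and all its other eigenvalues are at least $\Delta$. We choose $\xi_0$ small enough that $\epsilon_l\le\Delta/10$.

## V. Landau Level Mixing

We now set $\omega_K=1$. Ordinary perturbation theory in $g$ fails because lowest-level states with $U\approx1/g$ are resonant with $\Phi$. We first remove those states and then show that they are reached with exponentially small amplitude.

### A. The truncated problem

Fix a small constant $\delta$, and let $\Pi$ project onto the states with $T=0$ and $U>\delta/g$. The complement is $\mathcal K=\mathcal K_0\oplus\mathcal K_1\oplus\mathcal K_2$, with $T=0$, $T=1$ and $T\ge2$ respectively.

Let $H'$ be the compression of $H$ to $\mathcal K$, and let $H_\flat=T+gU+gD$, with $D$ acting only in $\mathcal K_1$. We use the norm $\|\phi\|_A=\|A^{1/2}\phi\|$, with $A$ defined in the following table. The last two columns are upper bounds in units of $\|\phi\|_A$.

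| Space | $A$ | $\Vert U^{1/2}\phi\Vert$ | $\Vert T^{1/2}\phi\Vert$ |
|---|---|---|---|
| $\mathcal K_0$ | $1$ | $(\delta/g)^{1/2}$ | $0$ |
| $\mathcal K_1$ | $g(1+U)$ | $g^{-1/2}$ | $g^{-1/2}$ |
| $\mathcal K_2$ | $T+gU$ | $g^{-1/2}$ | $1$ |

Let $\mathcal C$ be the circle $|z-1|=g\Delta/2$. For $\delta\le\frac14$ and $g\le\frac12$, we have on $\mathcal C$
$$\|A^{1/2}(H_\flat-z)^{-1}A^{1/2}\|\le C .\tag{13}$$
On $\mathcal K_1$ this follows from Sec. IV and $A\le g(1+U+D)$. On $\mathcal K_0$ and $\mathcal K_2$ it is immediate, and there it holds throughout the enclosed disk. The constant does not depend on $\delta$.

The perturbation $Y=(H')^\kappa-H_\flat$ has matrix elements
$$\langle\chi|Y|\phi\rangle=g\langle B_0^{-\kappa}\chi|E^\kappa\phi\rangle+g\langle E^{-\kappa}\chi|B_0^\kappa\phi\rangle+g\langle E^{-\kappa}\chi|E^\kappa\phi\rangle-g\langle\chi|D|\phi\rangle .$$
We bound them, in units of $\|\chi\|_A\|\phi\|_A$, using Lemma 2 and the table.

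The first term vanishes unless $\chi$ has fewer excited electrons than $\phi$. This leaves the blocks $(0,1)$, $(0,2)$, $(1,2)$ and $(2,2)$, which are bounded by $C\sqrt\delta$, $C\sqrt{g\delta}$, $C\sqrt g$ and $C\sqrt g$. The second term is the mirror image of the first. The third term is $O(\sqrt g)$ except in the block $(1,1)$, where it cancels the last term up to $O(|\kappa|)$. Thus
$$\|A^{-1/2}YA^{-1/2}\|\le C\big(|\kappa|+\sqrt\delta+\sqrt g\big).$$

We now fix $\kappa>0$, $\delta$ and $g_0$ so small that the Neumann series about $H_\flat$ converges with ratio at most $\frac12$. Then on $\mathcal C$
$$\|A^{1/2}e^{\kappa U}(H'-z)^{-1}e^{-\kappa U}A^{1/2}\|\le C .\tag{14}$$
The series also converges with $\kappa=0$, and with $Y$ multiplied by any number in $[0,1]$. No eigenvalue can therefore cross $\mathcal C$ as the perturbation is turned on. Like $H_\flat$, the operator $H'$ has exactly one eigenvalue inside $\mathcal C$, and we define $\omega_l$ to be this eigenvalue.

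### B. The frequency

For $\phi\in\mathcal K_1$ and $\chi\in\mathcal K_0\oplus\mathcal K_2$,
$$g\langle\chi|V|\phi\rangle=g\langle B_0\chi|E\phi\rangle+g\langle E\chi|B\phi\rangle .$$
Only the $\mathcal K_0$ part of $\chi$ enters the first term, and $\|E\phi\|\le\|B\phi\|$. Hence
$$|g\langle\chi|V|\phi\rangle|\le C(\sqrt\delta+\sqrt g)\,\|\chi\|_A\,\langle\phi|g(U+D)|\phi\rangle^{1/2}.$$

The resolvent of the compression of $H'$ to $\mathcal K_0\oplus\mathcal K_2$ obeys the bound (13) in the whole disk, by the same Neumann series. We may therefore eliminate these two spaces from the eigenvalue equation. It follows that $\omega_l-1$ is an eigenvalue of $g(U+D)+F$ on $\mathcal K_1$, where $F$ is Hermitian and
$$\pm F\le C(\delta+g)\,g(U+D)\le\tfrac14\,g(U+D).$$
The last inequality holds if $\delta$ and $g_0$ were chosen small enough.

By the min-max principle, the second eigenvalue of this operator is at least $3g\Delta/4$, which lies outside the disk. So $\omega_l-1$ is the lowest one, and it lies between $\frac34g\epsilon_l$ and $\frac54g\epsilon_l$. With Eq. (12), this proves Eq. (3) and shows that $\omega_l\in I$.

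### C. The weight

We have $B_0\Phi=0$. Annihilation operators preserve the kernel of $B_0$, so $E^\kappa\Phi=E\Phi$. Lemma 2 and Eq. (11) then give, for every $\chi$,
$$|\langle\chi|e^{\kappa U}V\Phi\rangle|=|\langle B^{-\kappa}\chi|E\Phi\rangle|\le C\sqrt{\xi_l}\,\|(T+U)^{1/2}\chi\| .\tag{15}$$
The state $V\Phi$ has at most two excited electrons, so $T$ is bounded on it. Taking $\chi=e^{-\kappa U}V\Phi$ yields $\|V\Phi\|\le C\sqrt{\xi_l}$.

Since $(H-1)\Phi=gV\Phi$, it follows that
$$\|(1-1_I)\Phi\|\le4\|V\Phi\|/\Delta\le C\sqrt{\xi_l}.$$
Equation (4) now follows from Eq. (8) and the orthogonality of $\zeta_\mu$ to $\Phi$.

### D. The width

Let $\Xi=\Phi+\zeta_\mu$ and $y(z)=(H'-z)^{-1}(1-\Pi)\Xi$. We can write
$$y=\frac{\Phi}{1-z}+y_1,\qquad y_1=(H'-z)^{-1}(1-\Pi)\Big[\zeta_\mu-\frac{gV\Phi}{1-z}\Big].$$
By Eq. (15) and the table, $\|A^{-1/2}e^{\kappa U}(1-\Pi)gV\Phi\|\le C\sqrt{g\xi_l}$. Equations (8) and (14) therefore give $\|e^{\kappa U}y_1\|_A\le C\sqrt{\xi_l/g}$ on $\mathcal C$. Using Lemma 2, the table and Eq. (11), we find
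$$\|E^\kappa e^{\kappa U}y\|\le C\sqrt{\xi_l}/g .\tag{16}$$

With the full Hamiltonian,
$$(H-z)y=\Xi+r,\qquad r=g\,\Pi B_0^\dagger Ey-\Pi\zeta_\mu ,$$
because no other term of $H$ maps $\mathcal K$ into the range of $\Pi$. We write
$$\Pi B_0^\dagger E=\Pi e^{-\kappa U}(B_0^{-\kappa})^\dagger E^\kappa e^{\kappa U}.$$
Lemma 2 bounds the norm of $\Pi e^{-\kappa U}(B_0^{-\kappa})^\dagger$ by $C\sup_{u>\delta/g}\sqrt u\,e^{-\kappa u}$. With Eqs. (8) and (16), this gives on $\mathcal C$
$$\|r(z)\|\le C\sqrt{\xi_l}\,e^{-\kappa\delta/2g}.$$

Finally, $1_Iy=(H-z)^{-1}1_I(\Xi+r)$ on $\mathcal C$, and $(z-\omega_l)y(z)$ is analytic inside $\mathcal C$. We multiply by $z-\omega_l$ and integrate around the circle to obtain
$$(H-\omega_l)1_I\,\Xi=\oint_{\mathcal C}\frac{dz}{2\pi i}\,(z-\omega_l)(H-z)^{-1}1_I\,r(z).$$
The circle lies at distance $g\Delta/4$ from $I$, so the right side has norm at most $2g\Delta\sup\|r\|$. Squaring gives Eq. (5), with $a=\kappa\delta$. This completes the proof of the theorem.

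## VI. Summary

We have obtained the long-wavelength response of the $\nu=1/3$ Laughlin state on a sphere, with errors controlled uniformly in the system size. The Kohn mode is exact at $l=1$, where its frequency is $(S+1)/m_b$. For larger $l$ it rises in proportion to $(l-1)(l+2)$, and decay into other excitations broadens it by at most an exponentially small amount. The dominant undamped pole of the RPA is thus justified in this model, although the modified RPA misplaces it on a finite sphere.

The proof is restricted to the contact interaction at $\nu=1/3$, with a fixed number of Landau levels. It does not cover the Coulomb interaction or the other Jain states. We have not evaluated the constants, and we give no lower bound on the width.

## Appendix A: The Pinned Quasiholes

We put $x$ at the north pole. At flux $Q$, the sum of pair projectors is $X^\dagger X$, where $X=(X_s)_{s=1}^{2Q-1}$ and
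$$X_s=\sum_{j<k,\ j+k=s}v_s(j,k)\,c_kc_j,\qquad v_s(j,k)=(k-j)\left[\frac{\binom Qj\binom Qk}{Q\binom{2Q-2}{s-1}}\right]^{1/2}.$$
Let $Q=2S$ and $Q'=Q-3=3(N-2)$. We compare the problem at flux $Q$, with three orbitals empty, to the Laughlin problem for $N-1$ electrons at flux $Q'$.

**Reweighting at flux $Q'$.** For a positive function $\mu$, define $X_s[\mu]$ by multiplying $v_s(j,k)$ by $r=\mu_j\mu_k/\mu_{s/2}^2$. Up to a scalar, this is conjugation of $X_s$ by $\prod_k\mu_k^{c_k^\dagger c_k}$. The kernel of $X[\mu]$ for $N-1$ electrons is therefore one dimensional.

Let $\lambda_t=[(t+1)(t+2)(t+3)]^{-1/2}$. For an integer $K\ge1$ to be chosen, let $\log\mu_t$ equal $\log\lambda_t$ for $t\ge K$, and its tangent line at $K$ for $t<K$. Then $\mu$ is decreasing and $0\le(\log\mu)''\le3/(2t^2)$.

For $s\le K$ we have $r=1$. For $s>K$, put $d=k-j$ and $w=d^2/s$. If $d\le s/2$, then $0\le\log r\le6d^2/s^2$. Otherwise $1\le r\le\lambda_0^2/\lambda_s^2\le Cs^3$. In both cases
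$$0\le r-1\le C(w+w^5)/s .$$

The probabilities $v_s^2$ are proportional to $d^2$ times a hypergeometric distribution. For $s\le Q'$, that distribution has $\langle d^2\rangle=s(2Q'-s)/(2Q'-1)\ge s/2$, and Hoeffding's inequality [17] gives $\langle d^{2p}\rangle\le C_ps^p$. For $s>Q'$, reflection of the sphere replaces $s$ by the smaller number $2Q'-s$. Every fixed moment of $w$ under $v_s^2$ is thus uniformly bounded. By Cauchy-Schwarz,
$$\|X_s[\mu]-X_s\|\le\sum v_s\,(r-1)\le\Big(\sum_d\frac1{1+w}\Big)^{1/2}\Big(\sum v_s^2(1+w)(r-1)^2\Big)^{1/2}\le Cs^{-3/4}.$$
Summing the squares over $s>K$ gives $\|X[\mu]-X\|^2\le CK^{-1/2}$.

We fix $K$ so that $\|X[\mu]-X\|\le1/10$. By Eq. (2), all singular values of $X$ except one are at least $1/5$. Hence all the nonzero singular values of $X[\mu]$ are at least $1/10$.

Next,
$$X_s[\lambda]=(\mu_{s/2}/\lambda_{s/2})^2\,G^{-1}X_s[\mu]\,G,\qquad G=\prod_{k<K}(\lambda_k/\mu_k)^{c_k^\dagger c_k}.$$
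Only $K$ fermion modes enter $G$. The norms of $G^{\pm1}$ and the scalar factors are therefore bounded above and below, and
$$\|X[\lambda]\phi\|\ge c\ {\rm dist}(\phi,\ker X[\lambda]).\tag{A1}$$

**Return to flux $Q$.** Write $X=X'+R$, where $R$ contains the terms involving the orbitals $0,1,2$. After the relabeling $k\to k-3$, the formula for $v_s$ gives $X'_{s+6}=a_sX_s[\lambda]$, with
$$a_s^2=\frac{Q'}Q\cdot\frac{64Q^2(Q-1)^2(Q-2)^2}{\prod_{i=2}^7(2Q-i)}\cdot\frac{s(s+1)(s+3)(s+5)}{(s+2)(s+4)(s+6)^2}\ge\frac1{32}$$
for $Q\ge6$.

Let $P_\emptyset$ project onto the states in which these three orbitals are empty. Equation (A1) then holds for $X'$ on the range of $P_\emptyset$. The kernel is spanned by $\eta_x$, since $\Psi$ with one electron fixed at the pole retains its triple zeros.

By rotational invariance, the sum of $v_s^2$ over all pairs containing a given orbital is $2(2Q-1)/(Q+1)\le4$. Cauchy-Schwarz then gives $\|R\phi\|^2\le12\langle\phi|n(x)|\phi\rangle$. Also, $X'$ commutes with $P_\emptyset$, and $1-P_\emptyset\le n(x)$. Therefore
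$${\rm dist}(\phi,\mathbb C\eta_x)\le\|(1-P_\emptyset)\phi\|+C\|(X-R)\phi\|\le C\langle\phi|U+n(x)|\phi\rangle^{1/2}.$$
This is Lemma 1.

## Appendix B: Evolution in Imaginary Time

For $j,k\in\{0,1\}$, the anticommutator $\{c_j(x),c_k^\dagger(y)\}$ is an element of the spin-$S$ rotation matrix. Its modulus is at most
$$h(x,y)=C(1+S\vartheta^2)\cos^{2S-2}(\vartheta/2),$$
where $\vartheta$ is the angle between $x$ and $y$. This kernel is symmetric, and $\int dy\,h\le C$.

By a monomial we mean a product of such creation and annihilation operators at arbitrary points. Its norm is at most one. By the Leibniz rule, the commutator of $U$ with a monomial of degree $d$ is an integral of monomials of degree $d+2$. The total absolute weight of their coefficients is at most $C_1d$. Hence
$$\|{\rm ad}_U^p\,c_k\|\le(2C_1)^p\,p!,$$
and $\|c_k^\kappa-c_k\|\le C|\kappa|$ for small $\kappa$.

Each term of $E(x)$ is an annihilator times a second annihilator $c_{n,k}(x)$ with $n\ge1$, and $U$ commutes with the latter. Since $\int dx\,c_{n,k}^\dagger c_{n,k}\le T$, the two bounds on $E^\kappa$ in Lemma 2 follow.

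The operators $B_0(x)$ commute with one another, so
$$[U,B_0(x)]=\int dy\,[B_0^\dagger(y),B_0(x)]\,B_0(y).$$
The inner commutator consists of quadratic monomials of total weight at most $4h(x,y)$. By induction,
$${\rm ad}_U^pB_0(x)=\int dy\,Z_p(x,y)B_0(y),$$
where $Z_p$ consists of monomials of degree $2p$, with a total weight $m_p(x,y)$ that satisfies
$$m_{p+1}(x,y)\le2pC_1\,m_p(x,y)+4\int dy'\,m_p(x,y')\,h(y',y).$$
Starting from $m_0=\delta(x,y)$, both $\int dx\,m_p$ and $\int dy\,m_p$ are at most $C^pp!$. The Schur test gives $\|({\rm ad}_U^pB_0)\phi\|\le C^pp!\,\|B_0\phi\|$. Summing the exponential series proves the remaining bound in Lemma 2.

## Appendix C: The Weight in the Lowest Level

Let $\bar\rho_{lm}$ be the projected density. We derive a bound with the $q^4$ behavior found by Girvin, MacDonald, and Platzman [18].

Let $F_m=a_m+\mathbf b_m\cdot\Omega$, with $\mathbf b_m$ tangent at $x$, have the same value and gradient at $x$ as $Y_{lm}$. Its projected density is a combination of $N$ and $\mathbf L$, so it maps $\Psi$ to a multiple of $\Psi$. We may therefore subtract it in $B_0(x)\bar\rho_{lm}\Psi$. Commuting $B_0(x)$ through to $\Psi$ gives
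$$\|B_0(x)\bar\rho_{lm}\Psi\|\le\sum_{k=0,1}\|(Y_{lm}-F_m)u_k\|,$$
where $u_k$ is the orbital annihilated by $c_k(x)$.

Along a great circle, the vector $(Y_{lm})_m$ is rotated by a generator of norm $l$. Taylor's theorem therefore gives $\sum_m|Y_{lm}-F_m|^2\le C(2l+1)\,l^4\vartheta^4$. The mean of $\vartheta^4$ in the orbitals $u_0,u_1$ is $O(S^{-2})$. Integrating over $x$ and using rotational invariance, we find for $\phi=\bar\rho_{l0}\Psi$
$$\|U^{1/2}\phi\|^2\le CNl^4/S^2 .$$

The vector $B_0(x)\phi$ is obtained from $\Psi$ by annihilating a pair, so it lies in the kernel of $U$. For every $\chi$, Lemma 2 gives
$$|\langle\chi|e^{\kappa U}U\phi\rangle|=|\langle B_0^{-\kappa}\chi|B_0\phi\rangle|\le C\|U^{1/2}\chi\|\,\|U^{1/2}\phi\| .$$
We take $\chi=e^{\kappa U}\phi$, which is orthogonal to $\Psi$, and use Eq. (2). The result is
$$\|e^{\kappa U}\phi\|^2\le CNl^4/S^2 .\tag{C1}$$
For $l\ge2$ and small $\xi_l$, the right side is at most $C\xi_lb_0^2$. For $l=1$ we have $\phi=0$. This completes the derivation of Eq. (8).

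Equation (C1) also shows that the projected dynamical structure factor of this model decays at least exponentially at high energy. Such a tail was observed numerically for the Coulomb interaction in Ref. [3].
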